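\documentclass[oneside,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\fan}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Voronoi's Conjecture for parallelohedra with a Voronoi summand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Let $P=Q+K$ be a parallelohedron, where $Q$ is a parallelohedron of any dimension and $K$ is an arbitrary compact convex set. We prove that Voronoi's Conjecture holds for $P$ if and only if it holds for $Q$ and for the projection of $P$ along $Q$. In particular, a parallelohedron is Voronoi as soon as it has a full-dimensional Voronoi summand. For a segment $K$ this is a theorem of Magazinov. As a consequence, Voronoi's Conjecture reduces to rigid parallelohedra.
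\end{abstract}

\maketitle

\section{Introduction}

A {\it parallelohedron} is a convex polytope whose translates form a face-to-face tiling of space. In this paper we determine how Voronoi's Conjecture on parallelohedra behaves under Minkowski addition.

\subsection{Notation and general properties}\hspace*{\fill}

Throughout, $V$ is a real vector space of dimension $d$. It carries no metric until we choose one, so normals are elements of $V^*$. Centrally symmetric polytopes are centered at the origin unless they occur as faces or tiles. A polytope of lower dimension is called a parallelohedron if it is one in its own linear span. A {\it ridge} is a face of codimension two.

For a polytope $P$ and $n\in V^*$, let $P^n$ be the face on which $n$ is maximal. The normal fan of $P$ is denoted by $\fan(P)$, and the image of $P$ in a quotient space $V/U$ by $P/U$. We call $Q$ a {\it summand} of $P$ if $P=Q+K$ for a compact convex set $K$. In this case $P^n=Q^n+K^n$, and each cone of $\fan(Q)$ is a union of cones of $\fan(P)$.

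We use the following classical facts \cite{Min,Ven54,McM}.

\begin{enumerate}
\item[1.] A polytope is a parallelohedron if and only if it is centrally symmetric, its facets are centrally symmetric, and its projection along every ridge is a parallelogram or a hexagon ({\it Minkowski--Venkov conditions}).
\item[2.] The centers of the tiles form a lattice $\Lambda(P)$. Each facet has the form $F=P\cap(P+s(F))$, and its center is $s(F)/2$. The {\it facet vectors} $s(F)$ generate $\Lambda(P)$.
\item[3.] The facets parallel to a ridge form a {\it belt} of four or six facets. Their normals span a plane, which is a union of cones of $\fan(P)$. Let $F,F'$ be consecutive facets of a belt. The ridge $F\cap F'$ lies in the tiles centered at $0$, $s(F)$, $s(F')$ and, for a four-belt only, $s(F)+s(F')$. If $F$ lies between $F'$ and $F''$ in a six-belt, then $s(F)=s(F')+s(F'')$.
\end{enumerate}

\subsection{Voronoi's Conjecture}\hspace*{\fill}

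A parallelohedron $P$ is {\it Voronoi} if it is the Dirichlet--Voronoi cell of $\Lambda(P)$ for some inner product. A point counts as a Voronoi parallelohedron.

\begin{conj}[G.~Voronoi, \cite{Vor}]
Every parallelohedron is Voronoi.
\end{conj}

The conjecture is known for $d\le4$ (Delaunay \cite{Del}) and for $d=5$ (Garber \cite{Gar}). In arbitrary dimension it has been proved under various combinatorial restrictions \cite{Vor,Zhi,Ord,GGM} and for zonotopes (Erdahl \cite{Erd}).

The work closest to ours concerns sums with a segment $I$. Magazinov \cite{Mag} proved that a parallelohedron $Q+I$ is Voronoi whenever $Q$ is a Voronoi parallelohedron of the same dimension. The converse is due to Grishukhin \cite{Gri} and V\'egh; see \cite[Lemma 2.15]{Gar}. Erdahl and Grishukhin \cite{EG} returned to Magazinov's theorem and asked when the sum of two Voronoi parallelohedra is Voronoi. Sums with zonotopes are studied in \cite{DGM}. Parallelohedra with a segment as a summand are compared with their projections along that segment in \cite{Hor,GD,Gar}.

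\subsection{Reducibility of lattices}\hspace*{\fill}

Let $L$ be a lattice in a Euclidean space. The facet vectors of its Voronoi cell are called {\it relevant}. By Voronoi's criterion, $s\ne0$ is relevant if and only if
\begin{equation}\label{eq:rel}
\ip us<|u|^2\qquad\text{for all } u\in L\setminus\{0,s\}.
\end{equation}
A {\it Delaunay triangle} is a triple of lattice points that is the set of nearest lattice points to some point of the space. Up to translations and sign, Delaunay triangles correspond to the six-belts of the Voronoi cell. Relevant vectors $a,b$ are {\it adjacent} if $\{0,a,b\}$ or $\{0,a,-b\}$ is a Delaunay triangle.

A lattice is {\it irreducible} if it is not an orthogonal sum of two nonzero sublattices. Every lattice is an orthogonal sum of irreducible {\it components}. Its Voronoi cell is the direct sum of their cells, and its relevant vectors are those of the components.

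\subsection{Main results}\hspace*{\fill}

If $Q$ is a summand of a parallelohedron $P$, then $P/\lin Q$ is again a parallelohedron (Lemma~\ref{lem:proj}).

\begin{thm}\label{thm:main}
Let $P$ and $Q$ be parallelohedra, and let $Q$ be a summand of $P$. Then $P$ is Voronoi if and only if both $Q$ and $P/\lin Q$ are Voronoi.
\end{thm}

There is no condition on the dimension of $Q$ or on the complementary summand. If $Q$ is full-dimensional, the quotient is a point, and we obtain the theorem of \cite{Mag} with an arbitrary convex set in place of the segment. Since the conjecture holds up to dimension five, slightly more is true.

\begin{cor}\label{cor:ext}
Let $Q$ be a Voronoi parallelohedron with $\dim Q\ge d-5$, and let $K\subset V$ be any compact convex set. If $Q+K$ is a $d$-dimensional parallelohedron, then it is Voronoi.
\end{cor}

Call a parallelohedron $P$ {\it rigid} if every parallelohedron of positive dimension that is a summand of $P$ is homothetic to $P$. Among Voronoi parallelohedra these are the building blocks in the theory of Ryshkov and Bol'shakova \cite{RB}.

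\begin{thm}\label{thm:rigid}
If Voronoi's Conjecture is false, then it fails for a rigid parallelohedron of the least dimension in which it is false.
\end{thm}

The proofs rest on the following theorem about lattices. For a homomorphism $\varphi$ from $L$ to an abelian group, let $S_\varphi$ be the set of relevant vectors $s$ with $\varphi(s)\ne0$.

\begin{thm}\label{thm:lattice}
Let $L$ be an irreducible lattice.
\begin{enumerate}
\item[\rm 1.] If $\varphi\neq0$, then $S_\varphi$ generates $L$.
\item[\rm 2.] If an alternating bilinear form $\omega$ satisfies $\omega(a,b)=0$ for every Delaunay triangle $\{0,a,b\}$, then $\omega=0$.
\end{enumerate}
\end{thm}

For linear functions $\varphi$, item~1 yields the reducibility theorem of \cite{Mag} for Voronoi cells whose facet vectors lie in two hyperplanes. We need it also for homomorphisms to finite groups and tori.

The case $\dim Q=1$ of Theorem~\ref{thm:main} is very close to the treatment of free directions in \cite{Gar}, and no priority is claimed for it. We prove it in full because the general case is built on it. The proof of Theorem~\ref{thm:main} uses no previously known case of the conjecture.

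We do not prove Voronoi's Conjecture itself, and Theorem~\ref{thm:main} says nothing about rigid parallelohedra. Removing the hypothesis on $P/\lin Q$ would be equivalent to the whole conjecture, as one sees by taking for $P$ the direct sum of $Q$ and an arbitrary parallelohedron.

\section{Belts, projections and summands of parallelohedra}

The first four lemmas of this section are essentially known. We include their short proofs.

\begin{lem}\label{lem:cocycle}
Let $\psi$ be an odd function on the facet vectors of a parallelohedron $P$, with values in an abelian group. Suppose that $\psi(s(F))=\psi(s(F'))+\psi(s(F''))$ whenever $F$ lies between $F'$ and $F''$ in a six-belt. Then $\psi$ extends to a homomorphism on $\Lambda(P)$.
\end{lem}

\begin{proof}
Along a generic path in the tiling, add the values of $\psi$ on the differences of the centers of consecutive tiles. By property~3 the sum vanishes on a small loop around a ridge. Since $V$ is simply connected, the sum depends only on the first and last tiles. It is invariant under $\Lambda(P)$, so it defines a homomorphism.
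\end{proof}

\begin{lem}[cf.\ \cite{Vor,DG}]\label{lem:crit}
A parallelohedron $P$ is Voronoi if and only if there is a linear map $\beta\colon V\to V^*$ such that $\beta(s(F))$ is an outer normal of $F$ for every facet $F$.
\end{lem}

\begin{proof}
Necessity is clear. For sufficiency, take an auxiliary metric and unit outer normals $\nu_F$. As the centroid of $F$ is $s(F)/2$, the divergence theorem gives
$$\vol(P)\,v=\tfrac12\sum_F\vol(F)\,\nu_F(v)\,s(F)\qquad(v\in V).$$
Put $n_F=\beta(s(F))$. Applying $\beta$, we get $\beta(v)(v')=\sum_F w_F\,n_F(v)\,n_F(v')$ with all $w_F>0$. So $\beta(v)(v')$ is an inner product. For this inner product each facet $F$ lies in the bisector of $0$ and $s(F)$. Hence $P$ contains the Voronoi cell of $\Lambda(P)$. The two polytopes have equal volumes, so they coincide.
\end{proof}

\begin{lem}\label{lem:belt}
Let $F$ lie between $F'$ and $F''$ in a six-belt, and let $n',n''$ be outer normals of $F',F''$. If $n'(s(F''))=n''(s(F'))$, then $n'+n''$ is an outer normal of $F$.
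\end{lem}

\begin{proof}
Write $s'=s(F')$ and $s''=s(F'')$. Choose $\lambda>0$ so that $n=n'+\lambda n''$ is an outer normal of $F$. A point $p\in F\cap F'$ also lies in $F''+s'$. Therefore
$$n'(p)=\tfrac12n'(s'),\qquad n''(p)=n''(s')+\tfrac12n''(s''),\qquad n(p)=\tfrac12n(s'+s'').$$
Eliminating $p$ gives $\lambda n''(s')=n'(s'')$. Since $p\in P\setminus F''$, the second equation shows that $n''(s')<0$. Hence $\lambda=1$.
\end{proof}

\begin{defn}
A subspace $N\subset V^*$ is {\it adapted} to $P$ if it is a union of cones of $\fan(P)$.
\end{defn}

A subspace adapted to a summand of $P$ is adapted to $P$. In particular, the annihilator $(\lin Q)^\perp$ is adapted to $P$ for every summand $Q$.

\begin{lem}[B.~Venkov, \cite{Ven59}]\label{lem:proj}
Let $U^\perp$ be adapted to a parallelohedron $P$. Then $P/U$ is a parallelohedron, and its facets are the images of the facets of $P$ parallel to $U$. The facet vectors of the latter generate a lattice $\Lambda_0$ that projects isomorphically onto $\Lambda(P/U)$. In particular, $V=U\oplus\lin\Lambda_0$.
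\end{lem}

\begin{proof}
The fan $\fan(P/U)$ consists of the cones of $\fan(P)$ lying in $U^\perp$. So the facets and belts of $P/U$ are images of facets and belts of $P$, and the Minkowski--Venkov conditions hold. By Lemma~\ref{lem:cocycle}, the map $s(F/U)\mapsto s(F)$ extends to a homomorphism $\Lambda(P/U)\to\Lambda(P)$. It is a section of the projection.
\end{proof}

\begin{lem}\label{lem:lift}
Let a polytope $Q$ be a summand of a parallelohedron $P$, and let $U=\lin Q$.
\begin{enumerate}
\item[\rm 1.] Every facet of $Q$ equals $Q^n$ for some facet normal $n$ of $P$.
\item[\rm 2.] Let $\Pi'\subset U^*$ be the normal plane of a ridge of $Q$. Then $P$ has a belt whose normal plane $\Pi$ restricts isomorphically onto $\Pi'$. The projection of $Q$ along its ridge is thereby identified with a summand of the polygon $P/\Pi^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $m\in U^*\setminus\{0\}$. The fan $\fan(P)$ cuts the affine space $\{n: n|_U=m\}$ into polyhedra that contain no lines, so this subdivision has a vertex. Let $\tau$ be the cone of $\fan(P)$ that contains the vertex in its relative interior. Restriction to $U$ is injective on $\lin\tau$, and it maps $\tau$ into the normal cone of the face $Q^m$.

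If $Q^m$ is a facet, then $\tau$ is a ray, which proves item~1. For item~2, choose $m$ in the relative interior of the normal cone of the ridge, not proportional to the restriction of any facet normal of $P$. Then $\tau$ is two-dimensional, and we put $\Pi=\lin\tau$.
\end{proof}

\section{Relevant vectors of irreducible lattices}

In this section we prove Theorem~\ref{thm:lattice}. The proof is a descent in the spirit of Kneser's argument for the decomposition of lattices \cite{Kne}. The quantity that decreases is
$$\sigma(a,b)=|a|^2+|b|^2-|\ip ab|.$$
If $\ip ab\ge0$, this is half the sum of the squared sides of the triangle $\{0,a,b\}$.

\begin{defn}
A {\it piece} of a vector $t\in L$ is a relevant vector $s$ with $\ip s{t-s}\ge0$.
\end{defn}

\begin{lem}\label{lem:pieces}
Every nonzero $t\in L$ is a sum of pieces of $t$.
\end{lem}

\begin{proof}
Write $t=s_1+\dots+s_m$ with $s_i\in L\setminus\{0\}$, so that $\sum|s_i|^2$ is minimal and, subject to that, $m$ is maximal. Each $s_i$ is relevant, for otherwise \eqref{eq:rel} lets us split it without increasing the sum. Also $\ip{s_i}{s_j}\ge0$, for otherwise merging $s_i$ and $s_j$ decreases the sum.
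\end{proof}

\begin{lem}\label{lem:desc1}
Let $a\ne b$ be relevant vectors with $\ip ab>0$, and suppose that $a-b$ is not relevant. Then every piece $s$ of $a-b$ satisfies $\ip sb\ne0$ and $\sigma(s,b)<\sigma(a,b)$.
\end{lem}

\begin{proof}
Put $r=a-b-s$. Then $r\ne0$ and $\ip sr\ge0$. Since $\ip a{-b}<0$, we have $s\ne a$, that is, $r\ne-b$. By \eqref{eq:rel},
$$\ip sa<|s|^2\le\ip s{a-b},$$
so $\ip sb<0$. Therefore $\sigma(s,b)=|b|^2+|s|^2+\ip bs$, while $\sigma(a,b)=|b|^2+|s+r|^2+\ip b{s+r}$. The difference equals
$$2\ip sr+\bigl(|r|^2+\ip br\bigr).$$
The bracket is positive by \eqref{eq:rel} applied to $b$ and $u=-r$.
\end{proof}

\begin{lem}\label{lem:desc2}
Let $T=\{x,y,z\}\subset L$ be a triangle whose three sides are relevant, and let $\mathbb B$ be the closed ball having the circumcircle of $T$ as a great circle. Then every $c\in(L\cap\mathbb B)\setminus T$ satisfies
$$\ip{c-x}{y-x}>0\qquad\text{and}\qquad\sigma(c-x,y-x)<\sigma(z-x,y-x).$$
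\end{lem}

\begin{proof}
By \eqref{eq:rel} the triangle is acute. Hence its circumcenter $o$ lies inside the medial triangle, so the barycentric coordinates $\lambda_x,\lambda_y,\lambda_z$ of $o$ belong to $(0,\frac12)$. Put $u=c-x$, $e=y-x$, $f=z-x$. The condition $c\in\mathbb B$ reads
$$|u|^2\le2\ip u{o-x}=2\lambda_y\ip ue+2\lambda_z\ip uf.$$
By \eqref{eq:rel} we have $2\lambda_z\ip uf<|u|^2$, and so $\ip ue>0$. This proves the first inequality, for every ordering of the vertices.

Using $|f|^2=2\ip f{o-x}$, we now obtain
\begin{align*}
\sigma(f,e)-\sigma(u,e)&=\bigl(|f|^2-\ip fe\bigr)-\bigl(|u|^2-\ip ue\bigr)\ \ge\ \ip{z-c}{2o-x-y}\\
&=(1-2\lambda_x)\ip{c-z}{x-z}+(1-2\lambda_y)\ip{c-z}{y-z}.
\end{align*}
Both terms are positive by the first inequality at the vertex $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
1. Let $H\neq0$ be the subgroup generated by $S_\varphi$. We claim that every relevant $b\notin H$ is orthogonal to every $a\in S_\varphi$. Otherwise take a non-orthogonal pair with minimal $\sigma(a,b)$, and choose the signs so that $\ip ab>0$. As $\varphi(b)=0$, we have $\varphi(a-b)\ne0$. If $a-b$ is relevant, then $b\in H$, which is false. If it is not, then some piece $s$ of $a-b$ lies in $S_\varphi$, and by Lemma~\ref{lem:desc1} the pair $(s,b)$ contradicts minimality.

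So $L$ is the orthogonal sum of $H$ and the lattice generated by the relevant vectors outside $H$. By irreducibility, $H=L$.

2. It suffices to show that $\omega(a,b)=0$ for all non-orthogonal relevant vectors $a,b$. Indeed, by item~1 with $\varphi=\ip a\cdot$, such vectors $b$ generate $L$ for each fixed $a$.

Take a counterexample with minimal $\sigma(a,b)$ and with $\ip ab>0$. If $a-b$ is not relevant, then Lemma~\ref{lem:desc1} gives $\omega(s,b)=0$ for all its pieces $s$. Hence $\omega(a,b)=\omega(a-b,b)=0$, a contradiction.

Thus all sides of $T=\{0,a,b\}$ are relevant. Let $\mathbb B$ be the ball of Lemma~\ref{lem:desc2} and $o$ its center. By hypothesis $T$ is not a Delaunay triangle, so there is a point $c\in L\setminus T$ that is a nearest lattice point to $o$. It lies in $\mathbb B$.

Fix $x\in T$ and a piece $s$ of $c-x$, and put $r=c-x-s$. Then
$$|x+s-o|^2+|x+r-o|^2=|x-o|^2+|c-o|^2-2\ip sr .$$
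Since $|x+r-o|\ge|c-o|$, we get $x+s\in\mathbb B$. Moreover $x+s\notin T$: if $x+s=y\in T$, then $\ip{c-y}{x-y}=-\ip rs\le0$, contrary to Lemma~\ref{lem:desc2}.

Apply Lemma~\ref{lem:desc2} to the point $x+s$. For both sides $e$ of $T$ at $x$ it gives $\ip se>0$ and $\sigma(s,e)<\sigma(a,b)$, whence $\omega(s,e)=0$. Summing over pieces, we find $\omega(c-x,b)=0$ for every $x\in T$. The cases $x=0$ and $x=a$ give $\omega(a,b)=0$, a contradiction.
\end{proof}

\begin{cor}\label{cor:cross}
Let $L$ be irreducible, and let $\varphi,\psi$ be nonzero homomorphisms from $L$ to abelian groups.
\begin{enumerate}
\item[\rm 1.] $S_\varphi\cap S_\psi\ne\varnothing$.
\item[\rm 2.] The adjacency graph on $S_\varphi/\pm$ is connected.
\end{enumerate}
\end{cor}

\begin{proof}
Item 1 holds because $\psi$ cannot vanish on a generating set. For item~2, let $S'\subsetneq S_\varphi$ be the set of vectors in one connected component. Put $\varphi'=\varphi$ on $S'$ and $\varphi'=0$ on all other relevant vectors. On each six-belt $\varphi'$ coincides with $\varphi$ or with $0$, so it extends to a homomorphism by Lemma~\ref{lem:cocycle}. The pair $\varphi'$, $\varphi-\varphi'$ contradicts item~1.
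\end{proof}

\begin{lem}\label{lem:second}
Let $L$ be irreducible, and let $D(p)=\dist(p,L)^2$ for $p\in\lin L$. Suppose that
\begin{equation}\label{eq:second}
D(p)+D(p-e-e')=D(p-e)+D(p-e')\qquad\text{for all }p.
\end{equation}
Then $e\in L$ or $e'\in L$.
\end{lem}

\begin{proof}
Assume that $e,e'\notin L$. For fixed $e'$, the vectors $e$ satisfying \eqref{eq:second} are the periods of $D(p)-D(p-e')$. They form a nontrivial closed subgroup of the torus $(\lin L)/L$, and such a subgroup contains a nontrivial finite subgroup $G$. In the same way, the common periods of the functions $D(p)-D(p-u)$, $u\in G$, contain a nontrivial finite subgroup $G'$. Thus \eqref{eq:second} holds for every pair from $G\times G'$. Taking $p=0$ and a pair $(u,-u)$ shows that $G\cap G'=0$.

Let $L^+$ be the lattice with $L^+/L=G\oplus G'$, and let $\varphi,\varphi'$ be its projections onto $G,G'$. Suppose that a relevant vector $s$ of $L^+$ has $u=\varphi(s)\ne0$ and $u'=\varphi'(s)\ne0$. Evaluate \eqref{eq:second} for the pair $(u,u')$ at $p=s/2$. The left side is at most $|s|^2/2$. The right side is larger, because the cosets $u+L$ and $u'+L$ contain neither $0$ nor $s$. So there is no such $s$.

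By Corollary~\ref{cor:cross}, one of $\varphi,\varphi'$ vanishes on each component of $L^+$. Hence $L^+$ is an orthogonal sum of nonzero lattices $M,M'$ with $\varphi'(M)=0$ and $\varphi(M')=0$. Then $L=(L\cap M)\oplus(L\cap M')$ is reducible, a contradiction.
\end{proof}

\section{Parallelohedra with a one-dimensional summand}\label{sec:one}

In this section $P$ is a parallelohedron that has a segment parallel to a vector $u$ as a summand. Put $U=\mathbb Ru$. Let $\Lambda_0$ be the lattice of Lemma~\ref{lem:proj}, let $W=\lin\Lambda_0$, and let $\bar P\subset W$ be the projection of $P$ along $U$.

A facet $F$ is {\it upper} if it has an outer normal $n_F$ with $n_F(u)=1$. The projections $\bar F$ of the upper facets subdivide $\bar P$. Let $t_F$ be the $W$-component of $s(F)$. The layered structure in the next lemma appears in \cite{Hor} and \cite[Section 3]{Mag}.

\begin{lem}\label{lem:layer}
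If upper facets $F,F'$ share a ridge, then there is a facet $G$ parallel to $U$ with facet vector $s(F)-s(F')$ and outer normal $n_F-n_{F'}$. The facet vectors of all upper facets lie in one coset of $\Lambda_0$, and $\bar F=\bar P\cap(\bar P+t_F)$.
\end{lem}

\begin{proof}
The plane spanned by $n_F,n_{F'}$ and the hyperplane $U^\perp$ are both adapted to $P$. So their common line consists of facet normals, and the belt has the form $G,F,F',-G,-F,-F'$ with $G$ parallel to $U$. This gives the first assertion.

The upper facets are connected through ridges, so their facet vectors lie in one coset. In particular, the vectors $t_F$ are distinct and congruent modulo $\Lambda_0$. The sets $\bar F\subset\bar P\cap(\bar P+t_F)$ cover $\bar P$, and the tiles $\bar P+t_F$ have disjoint interiors. Hence these inclusions are equalities.
\end{proof}

Now assume that $\bar P$ is the Voronoi cell of $\Lambda_0$ for an inner product on $W$. For generic $p\in W$, let $x(p)$ be the nearest point of $\Lambda_0$. The following lemma is a form of Voronoi's generatrix argument.

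\begin{lem}\label{lem:theta}
Let $z\colon W\to\Lambda_0$ be constant on the open cells of a periodic polyhedral subdivision, with $z(p+\lambda)=z(p)+\lambda$ for $\lambda\in\Lambda_0$. Suppose that the jump of $z$ across each facet of the subdivision is a nonnegative multiple of the normal pointing in the direction of crossing. Then there is $e\in W$ such that $z(p)=x(p-e)$ for generic $p$.
\end{lem}

\begin{proof}
The condition on jumps means that $z$ is the gradient of a convex piecewise affine function $f$. Every lattice point is a value of $z$, so
$$f(p)=\max_{\lambda\in\Lambda_0}\bigl(\ip\lambda p-q(\lambda)\bigr)$$
for some function $q$, each term being the maximum on an open set. The function $f(p+\lambda)-f(p)-\ip\lambda p$ has zero gradient. Evaluating it where $z(p)=\mu$ shows that $q(\mu+\lambda)-q(\mu)-\ip\lambda\mu$ does not depend on $\mu$. Hence $q(\lambda)=\frac12|\lambda|^2+\ip e\lambda+\mathrm{const}$ for some $e$, and the maximum is attained at $\lambda=x(p-e)$.
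\end{proof}

Let $g+\Lambda_0$ be the coset containing the vectors $t_F$. By Lemma~\ref{lem:layer}, these vectors form the set $\mathcal T$ of all $t\in g+\Lambda_0$ for which $\bar P+t$ meets the interior of $\bar P$. Put $\nu(t_F)=n_F|_W$.

Call a pair $\{t,t+a\}\subset\mathcal T$ a {\it wall} if $\bar P+t$ and $\bar P+t+a$ have a common facet that meets the interior of $\bar P$. Walls correspond to the ridges shared by two upper facets. For a wall, $a$ is relevant and
\begin{equation}\label{eq:weight}
\nu(t+a)-\nu(t)=w\ip a\cdot
\end{equation}
with some $w>0$, which we call the {\it weight} of the wall.

\begin{lem}\label{lem:weights}
Walls whose vectors $a$ belong to the same component $\Lambda_j$ of $\Lambda_0$ have the same weight.
\end{lem}

\begin{proof}
Suppose not. Choose a threshold between two of these weights. Color a wall red if its weight is at most the threshold, and blue otherwise.

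Consider a ridge of the tiling $\bar P+g+\Lambda_0$ that meets the interior of $\bar P$, and sum \eqref{eq:weight} around it. If three tiles meet there, the three weights are equal. If four tiles meet, opposite walls have equal weights. The interior of $\bar P$ is simply connected, so there is a map $\gamma\colon\mathcal T\to\Lambda_0$ such that $\gamma(t+a)-\gamma(t)$ equals $a$ on red walls and $0$ on blue walls.

Let $y(p)=g+x(p-g)$ be the nearest point of $g+\Lambda_0$. For generic $p$ we have $t(p):=y(p)-x(p)\in\mathcal T$. Define
$$z(p)=x(p)+\gamma(t(p)),\qquad z'(p)=x(p)+x(p-g)-z(p).$$
Both maps take values in $\Lambda_0$ and commute with lattice translations. Let $p$ cross a facet of either tiling at a generic point $p_0$, and let $a$ be the relevant vector normal to this facet in the direction of crossing. There are three cases.

\begin{enumerate}
\item[(i)] Only $y$ jumps by $a$. Then $\{t,t+a\}$ is a wall. If it is red, $z$ jumps by $a$ and $z'$ does not jump. If it is blue, the roles are reversed.
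\item[(ii)] Only $x$ jumps by $a$. The point $y-p_0$ lies in the interior of $\bar P$ and in the common facet of $\bar P+t$ and $\bar P+t-a$. So $\{t,t-a\}$ is a wall. Again one of $z,z'$ jumps by $a$ and the other does not jump.
\item[(iii)] Both $x$ and $y$ jump by $a$. Then $t$ does not change, and both $z$ and $z'$ jump by $a$.
\end{enumerate}

By Lemma~\ref{lem:theta} there are $e,e'\in W$ with $z(p)=x(p-e)$ and $z'(p)=x(p-e')$. Thus
$$x(p)+x(p-g)=x(p-e)+x(p-e').$$
This identity splits over the components of $\Lambda_0$. Let a subscript $j$ denote the component in $\lin\Lambda_j$, and put $D(p)=\dist(p,\Lambda_j)^2$ on this space. The gradient of $D$ is $2(p-x_j(p))$. Hence the function
$$D(p)+D(p-g_j)-D(p-e_j)-D(p-e'_j)$$
has the constant gradient $2(e_j+e'_j-g_j)$. It is periodic and has mean zero. Therefore it vanishes and $g_j=e_j+e'_j$.

By Lemma~\ref{lem:second}, $e_j\in\Lambda_j$ or $e_j'\in\Lambda_j$. In the first case $z_j$ is constant inside $\bar P$, so by (i) no wall with $a\in\Lambda_j$ is red. In the second case no such wall is blue. Both contradict the choice of the threshold.
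\end{proof}

\begin{prop}\label{prop:zono}
Let a zonotope $Z$ be a summand of a parallelohedron $P$. If $P/\lin Z$ is Voronoi, then $P$ is Voronoi.
\end{prop}

\begin{proof}
First let $Z$ be a segment. Let $w_j$ be the common weight of the walls in $\Lambda_j$, or $w_j=1$ if there are none. For $a\in\lin\Lambda_j$, let $\beta(a)$ be the functional that equals $w_j\ip a\cdot$ on $W$ and vanishes on $U$. Fix an upper facet $F_0$ and put $\beta(s(F_0))=n_{F_0}$. This defines a linear map $\beta\colon V\to V^*$.

By \eqref{eq:weight} and connectivity, $\beta(s(F))=n_F$ for all upper facets. The remaining facets are opposite to upper ones or parallel to $U$, and for them $\beta(s(F))$ is an outer normal as well. Lemma~\ref{lem:crit} applies.

In general, let $I$ be one of the segments of $Z$. By induction on $\dim Z$ the parallelohedron $P/\lin I$ is Voronoi, and hence so is $P$.
\end{proof}

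\section{Layering along an arbitrary summand}\label{sec:layers}

From now on $P$ and $Q$ are as in Theorem~\ref{thm:main}. Put $U=\lin Q$ and $L=\Lambda(Q)$. As before, $\Lambda_0$ is the lattice of Lemma~\ref{lem:proj}, $W=\lin\Lambda_0$, and $\bar P\subset W$ is the projection of $P$ along $U$. The $W$-component of $s(F)$ is denoted by $t_F$.

\begin{defn}
For a facet $F$ of $P$ with outer normal $n$, put $Q_F=Q^n$. The {\it rank} of $F$ is the codimension of $Q_F$ in $U$. If $Q_F$ is the facet of $Q$ with facet vector $a$, we call $F$ an {\it $a$-facet}.
\end{defn}

The facets of rank $0$ are those parallel to $U$. By Lemma~\ref{lem:lift}, $a$-facets exist for every facet vector $a$ of $Q$.

\begin{lem}\label{lem:A}
There are a linear map $A\colon U\to U$ and a homomorphism $g\colon L\to W/\Lambda_0$ such that every $a$-facet $F$ satisfies
$$s(F)=Aa+t_F,\qquad t_F+\Lambda_0=g(a).$$
\end{lem}

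\begin{proof}
Let $m\in U^*$ be a normal of the facet $a$ of $Q$. The subspace $N=\{n:n|_U\in\mathbb Rm\}$ is adapted to $Q$, and hence to $P$. The parallelohedron $P/N^\perp$ has the segment $Q/N^\perp$ as a summand, and its upper facets are the images of the $a$-facets. By Lemmas~\ref{lem:layer} and~\ref{lem:proj}, the coset $\alpha(a)=s(F)+\Lambda_0$ is the same for all $a$-facets $F$. Clearly $\alpha$ is odd.

Let $a=a'+a''$ come from a six-belt of $Q$, and take the belt of $P$ given by Lemma~\ref{lem:lift}. Its polygon has at most six edges and has a hexagonal summand. So it is a six-belt in which an $a$-facet lies between an $a'$-facet and an $a''$-facet. Thus $\alpha(a)=\alpha(a')+\alpha(a'')$. By Lemma~\ref{lem:cocycle}, $\alpha$ extends to a homomorphism $L\to V/\Lambda_0=U\times(W/\Lambda_0)$. Its two components are $A$ and $g$.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{thm:main}]
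Let $P$ be Voronoi for an inner product $B$. The facet vectors of rank $0$ are $B$-orthogonal to $U$, so $W$ is $B$-orthogonal to $U$. Lemma~\ref{lem:crit}, applied to the restriction of $B$ to $W$, shows that $\bar P$ is Voronoi. For an $a$-facet $F$, the functional $B(s(F),\cdot)|_U=B(Aa,\cdot)|_U$ is an outer normal of the facet $a$ of $Q$. It depends linearly on $a$, so $Q$ is Voronoi by the same lemma.
\end{proof}

\section{Plan of the remaining argument}

We now assume that $Q$ and $\bar P$ are Voronoi. Fix the corresponding inner products on $U$ and $W$, declare $U$ and $W$ orthogonal, and use the resulting inner product to identify $V^*$ with $V$.

Let $L_i$ and $\Lambda_j$ be the components of $L$ and $\Lambda_0$. Their spans $U_i$ and $W_j$ will be called {\it blocks}. Let $S_i$ be the set of relevant vectors of $L_i$, and let $g_j\colon L\to W_j/\Lambda_j$ be the components of $g$. A {\it scaling} is an operator $C$ on $V$ that multiplies each block $X$ by a positive number $c(X)$.

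Put $z_F=t_F$ for a facet of rank $0$, and $z_F=a+t_F$ for an $a$-facet. In Section~\ref{sec:scal} we prove the following.

\begin{prop}\label{prop:scaling}
There is a scaling $C$ such that
\begin{enumerate}
\item[\rm 1.] $\ip{Cx}{Ay}=\ip{Cy}{Ax}$ for all $x,y\in U$;
\item[\rm 2.] $Cz_F$ is an outer normal of $F$ for every facet $F$ of rank at most $1$.
\end{enumerate}
\end{prop}

Proposition~\ref{prop:zono} provides such scalings for certain projections of $P$, and Theorem~\ref{thm:lattice} allows us to glue them. In Section~\ref{sec:rank} we reach all other facets by completing six-belts.

\section{Scaling of the irreducible components}\label{sec:scal}

Call a set $Z$ of relevant vectors of $L$ {\it small} if each intersection $Z\cap S_i$ is empty, a single vector, or a pair of adjacent vectors.

\begin{lem}\label{lem:local}
For every small set $Z$ there is a scaling $C_Z$, with factors $c_Z(X)$, that satisfies item~1 of Proposition~\ref{prop:scaling} for $x,y\in Z$, and item~2 for all $a$-facets with $a\in Z$.
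\end{lem}

\begin{proof}
Put $Y=\lin Z$ and $N=Y\oplus W$, and let $\pi$ be the orthogonal projection onto $N$. The line of a relevant vector and the plane of a six-belt are unions of normal cones of the corresponding Voronoi cell. So $N$ is adapted to $Q$, and hence to $P$.

The summand $\pi(Q)$ of the parallelohedron $\pi(P)$ is a direct sum of segments and centrally symmetric hexagons, so it is a zonotope. The projection of $\pi(P)$ along it is $\bar P$. By Proposition~\ref{prop:zono}, $\pi(P)$ is Voronoi. Thus there is a symmetric positive definite operator $H$ on $N$ such that $H\pi(s(F))$ is an outer normal of $F$ for every facet $F$ whose normal lies in $N$.

The facets of rank $0$ show that every relevant vector of $\Lambda_0$ is an eigenvector of $H$. Non-orthogonal eigenvectors have the same eigenvalue. By item~1 of Theorem~\ref{thm:lattice}, $H$ is therefore a scalar $c_Z(W_j)$ on each $W_j$. In particular, $H$ preserves $W$ and $Y$.

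Let $a\in Y$ be a relevant vector of $L$, and let $F$ be an $a$-facet. The $U$-component of the normal $H\pi(s(F))$ is $H\pi Aa$, and it must be a positive multiple of $a$. If $Z\cap S_i$ is an adjacent pair, this applies to all three sides of its triangle, so the three multiples agree. Hence $H\pi A$ is a positive scalar $c_Z(U_i)$ on each nonzero space $Y\cap U_i$. Put $c_Z=1$ on the other blocks.

Now $H\pi(s(F))=C_Zz_F$ for the $a$-facets with $a\in Z$. For $x,y\in Z$ the expression $\ip{C_Zx}{Ay}=\ip{H\pi Ax}{\pi Ay}$ is symmetric in $x$ and $y$.
\end{proof}

Taking for $Z$ an adjacent pair $a,b\in S_i$, we get $\ip a{Ab}=\ip b{Aa}$. By item~2 of Theorem~\ref{thm:lattice},
\begin{equation}\label{eq:diag}
\ip x{Ay}=\ip y{Ax}\qquad\text{for all }x,y\in U_i.
\end{equation}

It remains to compare different blocks. Let $a\in S_i$. We define two kinds of links.

\begin{enumerate}
\item[(a)] Let $b\in S_{i'}$ with $i'\ne i$. By Lemma~\ref{lem:local}, the numbers $\ip a{Ab}$ and $\ip b{Aa}$ are both zero or both nonzero. In the latter case we say that $a$ is {\it linked} to $b$, and we put $\rho(a,b)=\ip a{Ab}/\ip b{Aa}$. Then $\rho(a,b)=c_Z(U_{i'})/c_Z(U_i)$ for every small $Z$ containing $a$ and $b$.
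\item[(b)] We say that $a$ is {\it linked} to $W_j$ if $g_j(a)\ne0$. In this case the $W_j$-component of $t_F$ is nonzero for every $a$-facet $F$. The direction of $C_Zz_F$ is determined by $F$, so the ratio $\rho(a,W_j)=c_Z(W_j)/c_Z(U_i)$ is the same for all small $Z$ containing $a$.
\end{enumerate}

If $a$ is not linked to $W_j$, then the $W_j$-component of $t_F$ vanishes for every $a$-facet $F$. Indeed, $F$ projects onto a full-dimensional subset of $\bar P\cap(\bar P+t_F)$, and distinct tiles of the Voronoi tiling of $\Lambda_j$ have disjoint interiors.

\begin{lem}\label{lem:const}
The numbers $\rho(a,b)$ and $\rho(a,W_j)$ depend only on the two blocks involved.
\end{lem}

\begin{proof}
These numbers do not change when $a$ or $b$ changes sign. The vectors of $S_i$ linked to $W_j$ form the set $S_\varphi$ for $\varphi=g_j|_{L_i}$. Two adjacent vectors of this set form a small set, so they give the same ratio. By item~2 of Corollary~\ref{cor:cross}, all of them do.

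The same argument with $\varphi=\ip b{A\,\cdot}$ shows that $\rho(a,b)$ does not depend on $a\in S_i$ when $b$ is fixed. By symmetry, it does not depend on $b\in S_{i'}$ when $a$ is fixed. Given linked pairs $(a,b)$ and $(a',b')$, item~1 of Corollary~\ref{cor:cross} provides a vector $a''\in S_i$ linked to both $b$ and $b'$. Then
$$\rho(a,b)=\rho(a'',b)=\rho(a'',b')=\rho(a',b').\qedhere$$
\end{proof}

Join two blocks $X,X'$ by an edge if there is a link between them. Denote the common ratio by $\rho(X,X')$, with the convention $\rho(X',X)=\rho(X,X')^{-1}$. No edge joins two blocks of $W$.

\begin{lem}\label{lem:cycle}
The product of $\rho$ along every cycle of this graph equals $1$.
\end{lem}

\begin{proof}
It suffices to consider simple cycles. We choose a vector $a_i\in S_i$ for each block $U_i$ on the cycle, one block at a time. When $U_i$ is treated, assign a homomorphism on $L_i$ to each of its two neighbors $X$ on the cycle:
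\begin{itemize}
\item if $X=W_j$, take $g_j$;
\item if $X=U_{i'}$ and $a_{i'}$ has not been chosen, take the $U_{i'}$-component of $A$;
\item if $X=U_{i'}$ and $a_{i'}$ has been chosen, take $\ip{a_{i'}}{A\,\cdot}$.
\end{itemize}
By item~1 of Corollary~\ref{cor:cross}, we can choose $a_i\in S_i$ outside the kernels of both homomorphisms, provided that they are nonzero. In the first two cases this holds because $X$ is joined to $U_i$. In the third case $a_{i'}$ was chosen so that $Aa_{i'}$ has a nonzero $U_i$-component. So $\ip a{Aa_{i'}}\ne0$ for some $a\in S_i$, and then $\ip{a_{i'}}{Aa}\ne0$ by (a).

The chosen vectors form a small set $Z$ that realizes a link for every edge of the cycle. Hence $\rho(X,X')=c_Z(X')/c_Z(X)$ on all these edges, and the product telescopes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scaling}]
By Lemma~\ref{lem:cycle} there are positive numbers $c(X)$ with $\rho(X,X')=c(X')/c(X)$ on all edges. Item~1 follows from \eqref{eq:diag} for vectors in the same block, and from (a) for relevant vectors in different blocks.

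If $F$ has rank $0$, then $z_F$ is an outer normal of $F$ and lies in one block, so item~2 holds. If $F$ is an $a$-facet with $a\in S_i$, then $z_F$ has nonzero components only in $U_i$ and in the blocks $W_j$ linked to $a$. By (b), $Cz_F$ is a positive multiple of the outer normal $C_{\{a\}}z_F$.
\end{proof}

\section{Facets of higher rank}\label{sec:rank}

Let $C$ be the scaling of Proposition~\ref{prop:scaling}. Define $\Gamma\colon V\to V$ by $\Gamma(x+t)=Ax+t$ for $x\in U$, $t\in W$. The bilinear form $\ip{Cz}{\Gamma z'}$ on $V$ is symmetric.

Call a facet $F$ of $P$ {\it good} if the face $Q_F$ has a center of symmetry $x_F/2$, and the vector $z_F=x_F+t_F$ satisfies the following two conditions: $s(F)=\Gamma z_F$, and $Cz_F$ is an outer normal of $F$. By Lemma~\ref{lem:A} and Proposition~\ref{prop:scaling}, all facets of rank at most $1$ are good.

For a ridge $R=F\cap F'$, put $Q_R=Q_F\cap Q_{F'}$. This face is nonempty, since $\fan(P)$ refines $\fan(Q)$. It is the face of $Q_{F'}$ on which an outer normal of $F$ is maximal. Consequently, if $Q_{F'}$ is centrally symmetric, then opposite ridges of $F'$ correspond to opposite faces of $Q_{F'}$.

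\begin{lem}\label{lem:step}
Let $F$ be a facet of rank $k\ge2$, and assume that all facets of smaller rank are good. Suppose that $F$ shares a ridge with a facet $F'$ such that $Q_F\subsetneq Q_{F'}\ne Q$. Then $F$ is good.
\end{lem}

\begin{proof}
Put $E=Q_F$ and $x'=x_{F'}$. Since $Q_{F'}$ is a proper face of $Q$, we have $x'\ne0$. Let $F''$ be the facet that follows $F,F'$ in their belt. The ridge $F\cap F'$ corresponds to $E$, so the ridge $F'\cap F''$ corresponds to the face $x'-E$.

The faces $x'-E$ and $-E$ of $Q$ are distinct translates of each other. They are disjoint, since otherwise they would have the same affine hull. As $Q_{F''}$ contains $x'-E$ and $Q_{-F}=-E$, we have $F''\ne-F$. So the belt has six facets, and $F''$ shares a ridge with $-F$.

It follows that $Q_{F''}$ meets $-E$, and therefore contains $x'-E$ properly. Thus $F''$ has rank less than $k$ and is good. Put $x''=x_{F''}$. The ridge $F''\cap(-F)$ corresponds to the face $x''-(x'-E)$, and this face is contained in $-E$. A translate of $E$ contained in $-E$ must equal $-E$. Hence $E$ is symmetric about $(x'-x'')/2$.

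Since $s(F)=s(F')-s(F'')$, we obtain $z_F=z_{F'}-z_{F''}$ and $s(F)=\Gamma z_F$. Finally, $F$ lies between $F'$ and $-F''$, which have outer normals $Cz_{F'}$ and $-Cz_{F''}$. These normals satisfy the hypothesis of Lemma~\ref{lem:belt}, because $\ip{Cz}{\Gamma z'}$ is symmetric. So their sum $Cz_F$ is an outer normal of $F$.
\end{proof}

\begin{lem}\label{lem:good}
Every facet of $P$ is good.
\end{lem}

\begin{proof}
We use induction on the rank $k\ge2$. Fix a face $E$ of $Q$ of codimension $k$ in $U$, and let $\kappa\subset U$ be its normal cone in $U$. The cone $\kappa$ is pointed and $k$-dimensional, and $\kappa+W$ is a union of cones of $\fan(P)$. Consider the facets $F$ with $Q_F=E$, assuming that there are some. Let $\mu\subset\kappa$ be the cone generated by the $U$-components of their outer normals.

Take such a facet $F$ whose normal $n$ has its $U$-component on an extreme ray of $\mu$. As $k\ge2$, there is a nonzero linear function $\ell$ on $\lin\kappa$ that vanishes on this ray and is nonnegative on $\mu$. Extend $\ell$ by zero on $W$.

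The vector $n$ lies in the relative interior of $\kappa+W$, so $\ell$ takes negative values in $\kappa+W$ arbitrarily close to $n$. Hence there is a cone of $\fan(P)$ that lies in $\kappa+W$, contains $n$, and contains a vector with $\ell<0$. This cone has a two-dimensional face spanned by $n$ and a facet normal $n'$ with $\ell(n')<0$.

The facet $F'$ with normal $n'$ shares a ridge with $F$, and $Q_{F'}\supset E$. The inequality $\ell(n')<0$ excludes both $Q_{F'}=E$ and $Q_{F'}=Q$. By Lemma~\ref{lem:step}, $F$ is good.

In particular, our extreme ray of $\mu$ is spanned by $Cx_F$. This vector depends only on $E$, so $\mu$ has just one extreme ray. The argument therefore applies to every facet $F$ with $Q_F=E$.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:good}, the image of $\Gamma$ contains all facet vectors, so $\Gamma$ is invertible. The linear map $C\Gamma^{-1}$ sends each facet vector $s(F)$ to an outer normal of $F$. By Lemma~\ref{lem:crit}, $P$ is Voronoi.
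\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
The parallelohedron $(Q+K)/\lin Q$ has dimension at most five, so it is Voronoi by \cite{Del,Gar}. Apply Theorem~\ref{thm:main}.
\end{proof}

\section{Reduction to rigid parallelohedra}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Among the counterexamples of least dimension, choose $P$ with the fewest faces. Let $Q$ be a parallelohedron of positive dimension that is a summand of $P$. The quotient $P/\lin Q$ has smaller dimension than $P$, so it is Voronoi. By Theorem~\ref{thm:main}, $Q$ is not Voronoi. The choice of $P$ now forces $\fan(Q)=\fan(P)$.

Suppose that $Q$ is not homothetic to $P$. Let $\lambda$ be the least ratio of the length of an edge of $P$ to the length of the corresponding edge of $Q$. Then $P=\lambda Q+Q'$ for a centrally symmetric polytope $Q'$ of positive dimension. One of the edges collapses in $Q'$, so $\fan(Q')\ne\fan(P)$.

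For every facet normal $n$ of $P$ we have $P^n=\lambda Q^n+(Q')^n$. Here $P^n$ and $Q^n$ are facets of parallelohedra, so $(Q')^n$ is centrally symmetric. By Lemma~\ref{lem:lift}, all facets of $Q'$ are centrally symmetric, and the projection of $Q'$ along any ridge has at most six edges. Thus $Q'$ is a parallelohedron. The first paragraph, applied to $Q'$, gives $\fan(Q')=\fan(P)$, a contradiction. Hence $P$ is rigid.
\end{proof}

\end{document}
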